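# Autocatalytic sets in random polymer networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Kauffman's polymer model, in which the molecules are the words of length at most $n$ over $\kappa$ letters, the reactions are reversible ligations, and catalysis is assigned at random. Self-sustaining autocatalytic sets (RAFs) are known to appear when a molecule catalyses on average $\lambda n$ reactions, with $\lambda$ of order one. We show that in this regime the probability of a RAF converges to the survival probability $\rho(\lambda)$ of a growth process on words, and we prove a law of large numbers for the largest RAF. The function $\rho$ is continuous and lies strictly between $0$ and $1$ for every $\lambda>0$, so for a fixed food set $F$ there is no sharp threshold. A sharp threshold emerges, at $\lambda=1/(4|F|)$, as the food set grows. We also show that the smallest RAF has of order $n\kappa^{n/2}$ reactions. Finally, we locate the threshold for random inhibition: it destroys all RAFs only when each molecule inhibits of order $\kappa^{n/2}$ reactions.

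*MSC subject classifications.* Primary 60C05, 92C42; secondary 05C80, 60K35.

*Key words and phrases.* Autocatalytic set, polymer model, random digraph, Sellke construction, inhibition.

## 1. Introduction

A set of chemical reactions is collectively autocatalytic if each of its reactions is catalysed by a molecule that the set itself supplies. Kauffman [6] proposed that such sets arise spontaneously in any sufficiently diverse polymer chemistry, and that this was a step in the origin of life. In his model, polymers of length at most $n$ are joined and cut, the shortest are freely available as food, and each polymer catalyses each reaction with a small probability. The relevant sets were formalised in [4, 15] as reflexively autocatalytic and food-generated sets, or RAFs. Their appearance is often described as a phase transition, by analogy with the giant component of a random graph (see, e.g., [3, 7], and [1] for a related model).

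We address three questions about the model at the level of catalysis where RAFs first appear: (i) how likely a RAF is to exist, and whether the transition is sharp; (ii) how large and how small RAFs can be; and (iii) how much random inhibition they can withstand. Hordijk and Steel [5] describe the estimation of the probability in (i) as a main goal of RAF theory. The size of the smallest RAF is the subject of Steel, Hordijk and Smith [16], and question (iii) was raised by Mossel and Steel [12].

The closest earlier work on (i) is [12]. If a molecule catalyses $\lambda n$ reactions on average, it is shown there that the probability of a RAF tends to $0$ as $\lambda\to0$ and to $1$ as $\lambda\to\infty$. These statements were extended to heterogeneous catalysis in [5] and, recently, by Kim and Sönmez [9]. None of these papers determines the limit for fixed $\lambda$. Moreover, the lower bound in [12] requires $\lambda>\log\kappa$, whereas in simulations with $\kappa=2$ and $n=10$ the transition is essentially over by $\lambda=0.2$ [5]. We identify the limit for every $\lambda$, allowing the catalysis probability to depend on the molecule.

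For (ii), it is proved in [16] that for binary polymers a RAF with at most $2^{cn}$ reactions is unlikely if $c<1/3$. The RAFs constructed in [12] contain every molecule, and so have at least of order $2^n$ reactions. We show that the correct order for the smallest RAF is $n2^{n/2}$. For (iii), sufficiently weak inhibition is known to be tolerated [14], and [5, 8] compare expected numbers of RAFs when a molecule inhibits $O(n)$ reactions. We determine the threshold up to a constant factor and find that it is exponentially larger. Finding a smallest RAF and detecting an uninhibited RAF are both NP-hard in general [12, 16], which limits what simulation can say about these two questions.

The model is defined in Section 2. Section 3 explains the results informally and then states them. The growth process that appears in the limit is analysed in Section 4, and the limit theorems are proved in Section 5. Section 6 discusses an extension and some remaining questions. Two self-contained arguments are deferred to the appendices.

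## 2. Polymer networks and autocatalytic sets therein

### 2.1. Notation

We write $|w|$ for the length of a word $w$ and $|A|$ for the cardinality of a set $A$. Logarithms are natural unless a base is shown. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$, and $\Rightarrow$ denotes convergence in distribution. Inequalities involving $n$ are asserted for all sufficiently large $n$. We use Chernoff's bound in the form $\mathbb P(Y>2\mathbb E[Y])\le e^{-\mathbb E[Y]/3}$ for binomial $Y$.

### 2.2. The polymer network

Fix an alphabet of $\kappa\ge2$ letters and an integer $t\ge1$. Let $X_\infty$ be the set of nonempty finite words, also called *molecules*, and let $X_n$ consist of those of length at most $n$. The *food set* is $F=X_t$, and we put $f=|F|$.

A *reaction* is an ordered pair $(u,v)$ of words, representing
$$u+v\rightleftharpoons uv .$$
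Its molecules are its *parts* $u,v$ and its *product* $uv$. It is called a ligation when applied from left to right and a cleavage when applied from right to left. Let $R_\infty$ be the set of all reactions, and let $R_n$ consist of those with product in $X_n$. Then
$$\kappa^n\le |X_n|\le2\kappa^n,\qquad |R_n|\le n|X_n|,\qquad |R_n|/(n|X_n|)\to1. \tag{2.1}$$

For $A\subseteq R_\infty$, the *closure* $\operatorname{cl}(A)$ is the set of molecules that can be built from $F$ using reactions in $A$. That is, it is the smallest set $Y\supseteq F$ such that, for every $(u,v)\in A$, we have $uv\in Y$ if and only if $u,v\in Y$.

### 2.3. Catalysis and inhibition

Each $x\in X_n$ catalyses each $r\in R_n$ with probability $p_n(x)<1$, independently for all pairs $(x,r)$. A nonempty set $A\subseteq R_n$ is a *RAF* if, for every $r\in A$, the closure $\operatorname{cl}(A)$ contains the molecules of $r$ and at least one catalyst of $r$. A union of RAFs is a RAF. We write $M_n$ for the largest RAF, with $M_n=\varnothing$ if there is none.

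For $Y\subseteq X_n$, let
$$\mu_n(Y)=-\sum_{x\in Y}\log(1-p_n(x)),$$
so that a given reaction has no catalyst in $Y$ with probability $e^{-\mu_n(Y)}$. We assume that
$$\mu_n(X_n)\to\lambda\in(0,\infty)\quad\text{and}\quad p_n(x)\to0\ \text{ for each fixed word }x. \tag{2.2}$$
Kauffman's original model is the *uniform model*, in which $p_n(x)=p$ does not depend on $x$. Then (2.2) says that $p|X_n|\to\lambda$. Equivalently, a molecule catalyses $(\lambda+o(1))n$ reactions on average.

In the model with inhibition, each molecule also inhibits each reaction with probability $q=q_n$, independently for all pairs and independently of catalysis. A RAF $A$ is *uninhibited* if no molecule of $\operatorname{cl}(A)$ inhibits a reaction of $A$.

**Remark 2.1.** As in [5], a catalyst acts on both directions of a reaction. We distinguish $(u,v)$ from $(v,u)$ whenever $u\ne v$, which is Convention B of [17]. Some authors exclude RAFs whose closure is $F$. By (2.2), w.h.p. there is no such RAF, so this does not affect our results.

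## 3. Main results and heuristics

### 3.1. Early growth from the food set

When $n$ is large, each reaction has a catalyst somewhere in $X_n$ with probability close to
$$\pi=1-e^{-\lambda}.$$
Suppose for the moment that all catalysts are available. This leads to the following growth process. Let $(\xi_r,\ r\in R_\infty)$ be independent exponential random variables with mean $1$, and call $r$ *open* at level $\lambda$ if $\xi_r\le\lambda$. Define
$$\mathcal C(\lambda)=\operatorname{cl}\{r\in R_\infty:\xi_r\le\lambda\},\qquad \mathcal C_n(\lambda)=\operatorname{cl}\{r\in R_n:\xi_r\le\lambda\}.$$
The process *survives* if $\mathcal C(\lambda)$ is infinite, and we set
$$\rho(\lambda)=\rho_t(\lambda)=\mathbb P(|\mathcal C(\lambda)|=\infty).$$

A collection of $j$ molecules offers $j^2$ ligations. Unlike a branching process, this process therefore becomes supercritical once it is large enough, however small $\lambda$ is. For a large food set, the number of molecules roughly follows the recursion $j\mapsto f+\lambda j^2$. This has a fixed point if and only if $4\lambda f\le1$.

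### 3.2. The largest and the smallest RAF

If the growth process stops early, its few molecules are unlikely to catalyse any of its reactions, and there is no RAF. If it survives, it generates almost all of $X_n$. The missing molecules deprive some reactions of their catalysts, which causes further molecules to be lost, and so on. This cascade resembles an epidemic, and we use a version of Sellke's construction [13] to show that it remains negligible.

Now consider the uniform model, and write
$$K=\kappa^{n/2}.$$
A stock of $b$ words of length about $n/2$ offers about $b^2$ ligations, of which a given molecule catalyses about $b^2p$. For the products of these ligations to supply one another's catalysts, $b$ must be at least of order $K$.

Each word in the stock must itself be made, by a reaction whose catalyst is typically a long word. Tracing backwards from this catalyst to a catalyst for its own formation, and so on, takes of order $\log K$ steps before the chain can be closed. This suggests a total size of order $nK$. A reaction escapes inhibition by $nK$ molecules with probability about $e^{-qnK}$, so inhibition should begin to matter when $q$ is of order $1/(nK)$.

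### 3.3. Limit theorems

The first theorem gives the probability of a RAF and the size of the largest one.

**Theorem 3.1.** *Assume (2.2). Then $\mathbb P(M_n\ne\varnothing)\to\rho(\lambda)$ as $n\to\infty$, and*
$$\left(\frac{|\operatorname{cl}(M_n)|}{|X_n|},\ \frac{|M_n|}{|R_n|}\right)\Rightarrow\bigl(\chi,\ (1-e^{-\lambda})\chi\bigr),$$
*where $\mathbb P(\chi=1)=\rho(\lambda)=1-\mathbb P(\chi=0)$.*

The second shows that the transition is sharpened by enlarging the food set, and not by increasing $n$.

**Theorem 3.2.** *(i) For fixed $t$, the function $\rho$ is continuous and strictly increasing on $[0,\infty)$, and it tends to $1$ at infinity. As $\lambda\downarrow0$, $\rho(\lambda)=O(\lambda^j)$ for every $j$. In particular, $0<\rho(\lambda)<1$ for all $\lambda>0$.*

*(ii) As $t\to\infty$, $\rho_t(\gamma/|X_t|)$ tends to $0$ if $0<\gamma<1/4$ and to $1$ if $\gamma>1/4$.*

The last two theorems concern the uniform model with $p|X_n|\to\lambda\in(0,\infty)$. In each, $c$ and $C$ are positive constants that depend only on $\kappa$, $t$ and $\lambda$.

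**Theorem 3.3.** *There exist $c$ and $C$ such that, conditional on $M_n\neq\varnothing$, w.h.p. the smallest RAF has between $cn\kappa^{n/2}$ and $Cn\kappa^{n/2}$ reactions.*

**Theorem 3.4.** *There exist $c$ and $C$ such that*
$$\lim_{n\to\infty}\mathbb P(\text{there is an uninhibited RAF})=\begin{cases}\rho(\lambda),&\text{if } q_n\le c/(n\kappa^{n/2}),\\[2pt] 0,&\text{if } q_n\ge C/(n\kappa^{n/2}).\end{cases}$$

By (2.1), at this threshold each molecule inhibits of order $\kappa^{n/2}$ reactions, while it catalyses only of order $n$.

## 4. Properties of the growth process

Fix $\lambda>0$, and write $\mathcal C$ and $\mathcal C_n$ for $\mathcal C(\lambda)$ and $\mathcal C_n(\lambda)$.

**Lemma 4.1.** *Almost surely, $\mathcal C$ is either finite or equal to $X_\infty$.*

*Proof.* Let $Y_0=F$. Form $Y_{i+1}$ from $Y_i$ by inspecting every reaction that has both parts or its product in $Y_i$, and adding the molecules of those that are open. Then $\mathcal C=\bigcup_iY_i$. Let $\mathcal F_i$ record the inspections made in forming $Y_1,\dots,Y_i$. Given $\mathcal F_i$, the uninspected reactions are open independently with probability $\pi$.

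Fix words $u$ and $v$. Suppose that $u,v\in Y_i$, and that $Y_i$ contains a word $w$ longer than every word of $Y_{i-1}$. The reactions
$$(v,w),\qquad(u,vw),\qquad(uv,w)$$
each have a part of length at least $|w|$, so none has been inspected. If all are open, two ligations give $uvw$ and a cleavage then gives $uv$. Hence $\mathbb P(uv\in\mathcal C\mid\mathcal F_i)\ge\pi^3$.

On the event $\{u,v\in\mathcal C,\ |\mathcal C|=\infty\}$ this situation arises for infinitely many $i$. By Lévy's zero–one law, $uv\in\mathcal C$ almost surely on this event. Since there are countably many pairs $u,v$ and $F$ contains every letter, the lemma follows. ∎

We next introduce two ways of building a word from shorter ones. For an integer $k$, write $k'=k+\lfloor k/8\rfloor$.

Let $w$ have length $\ell\ge8$, and write $w=uv$ with $|u|=\lfloor\ell/2\rfloor$. For each word $y$ of length $\lfloor\ell/8\rfloor$, the pair of reactions
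$$(u,vy),\qquad(w,y)$$
is called a *route* to $w$. It ligates $u$ and $vy$ to form the *intermediate* $wy$, and then cleaves off $y$. The words $u$, $vy$ and $y$ have length at most $5\ell/8+1<\ell$.

The intermediate has length $\ell'$, which is strictly increasing in $\ell$, so it determines both $w$ and $y$. Thus distinct routes have distinct intermediates and no reaction in common. Also, a route to $w$ lies in $R_{k'}$ if $|w|\le k$, and is disjoint from $R_{k'}$ otherwise.

Given $n$, call $w$ *long* if $3n/4<|w|\le n$. A *splitting* of a long word $w$ is a reaction $(u,v)$ with $uv=w$ and $n/4<|v|\le n/3$. There are at least $n/12-1$ splittings of $w$, and their parts are shorter than $3n/4$.

For $k\ge8$, define the events
$$E_k=\{X_k\subseteq\mathcal C_{k'}\},\qquad H_k=\{\text{every word longer than }k\text{ has a route with both reactions open}\}.$$
They are independent, since they depend on disjoint sets of reactions. A union bound gives $\mathbb P(H_k^c)\le\varepsilon_k(\pi^2)$, where
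$$\varepsilon_k(s)=\sum_{\ell>k}\kappa^\ell(1-s)^{\kappa^{\lfloor\ell/8\rfloor}}\qquad(0<s\le1).$$
The function $\varepsilon_k$ is continuous, $\varepsilon_k(1)=0$, and $\varepsilon_k(s)\to0$ as $k\to\infty$. Induction on length shows that, on $E_k\cap H_k$,
$$\mathcal C=X_\infty\quad\text{and}\quad X_{\lfloor3n/4\rfloor}\subseteq\mathcal C_n\ \text{ for all }n\ge k'. \tag{4.1}$$
Consequently,
$$\rho(\lambda)\ge\mathbb P(E_k)-\varepsilon_k(\pi^2). \tag{4.2}$$

**Lemma 4.2.** *We have $\mathbb P(E_k)\to\rho(\lambda)$ as $k\to\infty$, and*
$$\max_{z\in X_n}\mathbb P(|\mathcal C|=\infty,\ z\notin\mathcal C_n)\to0\qquad\text{as }n\to\infty.$$

*Proof.* The events $H_j$ increase with $j$, and almost surely one of them occurs. On survival, Lemma 4.1 gives $X_j\subseteq\mathcal C_i$ for this $j$ and some finite $i$. For $k\ge\max(i,j)$, open routes then show that $X_k\subseteq\mathcal C_{k'}$. So, almost surely on survival, $E_k\cap H_k$ holds for all large $k$. Together with (4.2), this proves the first assertion.

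By (4.1), it also shows that $\mathbb P(|\mathcal C|=\infty,\ X_{\lfloor3n/4\rfloor}\not\subseteq\mathcal C_n)\to0$. If $X_{\lfloor3n/4\rfloor}\subseteq\mathcal C_n$, a word $z\in X_n$ can be missing from $\mathcal C_n$ only if it is long and has no open splitting. The latter event has probability at most $(1-\pi)^{n/12-1}$. ∎

*Proof of Theorem 3.2(i).* The closure can be built one reaction at a time, with each step adding a new word and at most doubling the greatest length. Hence the event $\{|\mathcal C|\ge j\}$ depends only on the reactions in $R_{t2^j}$, and
$$|\mathcal C|<j\quad\text{implies}\quad\mathcal C\subseteq X_{t2^j}. \tag{4.3}$$
For the same reason, survival requires at least $j$ open reactions in $R_{t2^j}$. This gives $\rho(\lambda)=O(\lambda^j)$ and continuity at $0$.

On $(0,\infty)$, (4.2) and Lemma 4.2 give
$$\rho(\lambda)=\inf_j\mathbb P(|\mathcal C|\ge j)=\sup_k\bigl[\mathbb P(E_k)-\varepsilon_k(\pi^2)\bigr].$$
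Both probabilities are polynomials in $\pi$, so $\rho$ is both upper and lower semicontinuous. Taking $k=8$ in (4.2) shows that $\rho(\lambda)\to1$ as $\lambda\to\infty$.

Finally, let $0\le\lambda_1<\lambda_2$. Choose $k\ge\max(8,2t)$ so that $H_k$ has positive probability at level $\lambda_2$. With positive probability, $H_k$ holds at that level and $\xi_r\in(\lambda_1,\lambda_2]$ for all $r\in R_k$. In that case $\mathcal C(\lambda_1)=F$ and $\mathcal C(\lambda_2)=X_\infty$. Thus $\rho(\lambda_1)<\rho(\lambda_2)$. ∎

Theorem 3.2(ii) is not needed for the other results and is proved in Appendix A.

## 5. Proofs

### 5.1. Proof of Theorem 3.1

We compute $M_n$ by a form of the pruning algorithm of [4]. Let $G_0=X_n$ and, for $i\ge0$, let
$$A_i=\{r\in R_n:r\text{ has a catalyst in }G_i\},\qquad G_{i+1}=\operatorname{cl}(A_i).$$
Both sequences decrease, to limits $A$ and $G=\operatorname{cl}(A)$. Then
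$$M_n=\{r\in A:\text{the molecules of }r\text{ lie in }G\},\qquad\operatorname{cl}(M_n)=G. \tag{5.1}$$
Indeed, the set of reactions displayed in (5.1) has closure $G$, so it is a RAF unless it is empty. Conversely, by induction on $i$, every RAF is contained in each $A_i$ and has its closure in each $G_i$.

The next lemma replaces the catalysts of a reaction by a single exponential threshold, as Sellke [13] did for infectious contacts.

**Lemma 5.1.** *The law of $(A_i,G_i)_{i\ge0}$ is unchanged if the definition of $A_i$ is replaced by*
$$A_i=\{r\in R_n:\xi_r\le\mu_n(G_i)\}. \tag{5.2}$$

*Proof.* Fix sets $a_0\supseteq\dots\supseteq a_j$ of reactions, and put $g_0=X_n$ and $g_{i+1}=\operatorname{cl}(a_i)$. The event $\{A_i=a_i\text{ for all }i\le j\}$ says that each reaction $r$ has a catalyst in $g_i$ for exactly those $i\le j$ with $r\in a_i$. These conditions are independent for different $r$.

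For fixed $r$, the events $\{r\text{ has a catalyst in }g_i\}$ are nested, so their joint law is determined by their probabilities $1-e^{-\mu_n(g_i)}$. The events $\{\xi_r\le\mu_n(g_i)\}$ are also nested, have the same probabilities, and are independent for different $r$. ∎

For the rest of this subsection, $M_n$ is defined by (5.1) and (5.2). Fix $0<\lambda_-<\lambda<\lambda_+$.

For large $n$ we have $G\subseteq\mathcal C(\lambda_+)$. If $|\mathcal C(\lambda_+)|<j$ and $M_n\ne\varnothing$, then by (4.3) some $r\in R_{t2^j}$ has $\xi_r\le\mu_n(X_{t2^j})$. By (2.2), the probability of this tends to $0$. Letting $j\to\infty$ gives
$$\limsup_{n\to\infty}\mathbb P(M_n\ne\varnothing)\le\rho(\lambda_+). \tag{5.3}$$
Also $M_n\subseteq A_0$, so by the law of large numbers, w.h.p.
$$|M_n|\le(1-e^{-\lambda_+})|R_n|. \tag{5.4}$$

For the lower bound, we apply Lemma 4.2 at level $\lambda_-$, together with Markov's inequality. On the event that $\mathcal C(\lambda_-)$ is infinite, each of the following tends to $0$ in probability:

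- the mass $\mu_n(X_n\setminus\mathcal C_n(\lambda_-))$;
- the proportion of words of $X_n$ outside $\mathcal C_n(\lambda_-)$;
- the proportion of reactions of $R_n$ with a molecule outside $\mathcal C_n(\lambda_-)$.

In particular, on this event $\mu_n(\mathcal C_n(\lambda_-))\ge\lambda_-$, except with probability $o(1)$. When this inequality holds, (5.2) and induction give $G_i\supseteq\mathcal C_n(\lambda_-)$ for all $i$. Then $M_n$ contains every $r\in R_n$ with $\xi_r\le\lambda_-$ whose molecules lie in $\mathcal C_n(\lambda_-)$. Hence, for every $\delta>0$,
$$\liminf_{n\to\infty}\mathbb P\left(\frac{|G|}{|X_n|}\ge1-\delta,\ \ \frac{|M_n|}{|R_n|}\ge1-e^{-\lambda_-}-\delta\right)\ge\rho(\lambda_-). \tag{5.5}$$

If $M_n=\varnothing$, then $\operatorname{cl}(M_n)=F$. Since $\rho$ is continuous, Theorem 3.1 follows from (5.3)–(5.5) on letting $\delta\to0$ and $\lambda_\pm\to\lambda$. ∎

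### 5.2. Nonexistence of small or strongly inhibited RAFs

From now on we work in the uniform model.

**Proposition 5.2.** *There are constants $c_0,C_0>0$ with the following properties.*

*(i) W.h.p. no RAF has at most $c_0nK$ reactions.*

*(ii) If $q\ge C_0/(nK)$, then w.h.p. there is no uninhibited RAF.*

*Proof.* We first reduce the class of sets to be counted. Fix an ordering of $R_n$. Given $A\subseteq R_n$, build its closure as follows, starting from $Y=F$. A reaction is *productive* if its parts are in $Y$ and its product is not (a ligation), or if its product is in $Y$ and some part is not (a cleavage). Repeatedly take the first productive reaction not yet queried and ask whether it belongs to $A$. If it does, add its molecules to $Y$. The procedure ends with $Y=\operatorname{cl}(A)$.

The reactions that receive a positive answer form a subset $A^\circ$ of $A$ with the same closure, and the procedure runs identically on $A^\circ$. Call $A$ *lean* if $A=A^\circ\neq\varnothing$. By Remark 2.1 we may disregard RAFs with closure $F$. Any other RAF contains a lean RAF, which is uninhibited if the original one is.

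Say that a query is of type 1 if it concerns a ligation whose product is longer than $3n/5$, and of type 2 otherwise. Consider a lean set with $m_i$ positive answers of type $i$, and suppose that $m=m_1+m_2\le n^2K$. Its closure has size $s$, where $m\le s\le f+2m$. At most $f+2m_2$ words of the closure have length at most $3n/5$.

If one part of a reaction is longer than $3n/5$, the other is shorter than $2n/5$. The number of queries of type 1 is therefore at most
$$T_1=(f+2m_2)^2+4(f+2m)\kappa^{2n/5}.$$
The number of type 2 is at most $2n\kappa^{3n/5}+ns$, and hence at most
$$T_2=3n\kappa^{3n/5}.$$
Each query, and its type, is determined by the earlier answers. A lean set is thus determined by its two lists of answers, one for each type, padded with negative answers to lengths $\lfloor T_1\rfloor$ and $\lfloor T_2\rfloor$. So there are at most $T_1^{m_1}T_2^{m_2}/(m_1!\,m_2!)$ such sets.

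Each of them is an uninhibited RAF with probability at most
$$(sp)^m(1-q)^{ms}\le((f+2)mp)^me^{-qm^2}.$$
Let $\nu(m_1,m_2)$ be the expected number that are uninhibited RAFs, and put $a=2e(f+2)$. Since $m^m/(m_1!\,m_2!)\le(2e)^m$,
$$\nu(m_1,m_2)\le(apT_1)^{m_1}(apT_2)^{m_2}e^{-qm^2}.$$
Write $\eta=m_2/K$ and $\theta=(\log\kappa)/3$. Using $p\le2\lambda K^{-2}$, we obtain
$$\nu(m_1,m_2)\le(\delta_n+a_1\eta^2)^{m_1}\,e^{-\theta nm_2-qm^2}, \tag{5.6}$$
where $a_1=16a\lambda$, and $\delta_n=O(n^2\kappa^{-n/10})$ does not depend on $m_1$ or $m_2$.

Define $\eta_0>0$ by $a_1\eta_0^2=1/4$. The sum of (5.6) over all pairs with $\eta\le\eta_0$ is at most
$$\sum_{m_1\ge1}\delta_n^{m_1}+\sum_{m_1\ge0}\sum_{m_2\ge1}2^{-m_1}e^{-\theta nm_2}=o(1).$$

For $\eta>\eta_0$ we have $\log(\delta_n+a_1\eta^2)\le\log(2a_1\eta^2)\le a_2\sqrt\eta$, where $a_2=4(2a_1)^{1/4}$. With $\zeta=m/(nK)$ and $\beta=qnK$, (5.6) gives
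$$\nu(m_1,m_2)\le\exp\bigl\{nK\bigl[a_2\zeta\sqrt\eta-\theta\eta-\beta\zeta^2\bigr]\bigr\}.$$
The expression in square brackets is at most $-\theta\eta/2$ in each of two cases. The first is that $\zeta\le c_0:=\theta\sqrt{\eta_0}/(2a_2)$. The second is that $\beta\ge a_2^2/(2\theta)$, because
$$a_2\zeta\sqrt\eta\le\frac{\theta\eta}{2}+\frac{a_2^2\zeta^2}{2\theta}.$$
In either case, the terms concerned sum to at most $(n^2K+1)^2e^{-\theta\eta_0nK/2}=o(1)$. The first case, with $q=0$, proves (i).

For (ii), take $C_0=\max\{a_2^2/(2\theta),\,3\log\kappa\}$. It remains to exclude lean uninhibited RAFs with $m>n^2K$. For these $qm\ge3n\log\kappa$, so their expected number is at most
$$\sum_{m>n^2K}|R_n|^me^{-qm^2}\le\sum_{m\ge1}(2n\kappa^{-2n})^m=o(1).\qquad∎$$

### 5.3. Construction of a small uninhibited RAF

**Proposition 5.3.** *There are constants $c_1,C_1>0$ such that, if $q\le c_1/(nK)$, then*
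$$\liminf_{n\to\infty}\mathbb P(\text{there is an uninhibited RAF with at most }C_1nK\text{ reactions})\ge\rho(\lambda).$$

We shall build every word of length up to about $n/2$. The catalysts for this will be words of length $n$ that lie on short catalytic cycles. The following lemma shows that such cycles remain plentiful after many words have been ruled out by inhibition. It is proved in Appendix B.

**Lemma 5.4.** *Let $D$ be a digraph on $N$ vertices, with loops allowed. Suppose that there is an arc from $S$ to $S'$ whenever $S$ and $S'$ each contain at least $N/10$ vertices. Then, in every set $U$ of at least $N/2$ vertices, at least $3N/10$ vertices lie on a closed directed walk within $U$ of length between $1$ and $2\log_2N+1$.*

*Proof of Proposition 5.3.* Define
$$d=\lceil600/\lambda\rceil,\qquad\sigma=\tfrac12(1-e^{-\lambda/10})^2,\qquad C_1=\frac{31\kappa^d\log_2\kappa}{\sigma},\qquad c_1=\frac1{5(d+1)C_1}.$$
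By monotonicity we may take $q=c_1/(nK)$.

*Step 1: the catalysis digraph.* Let $V$ be the set of words of length exactly $n$, and put $N=|V|=K^2$. By (2.1), $pN\ge\lambda/3$. Let $B=X_{\lfloor n/2\rfloor+d}$.

The *core reactions* of $x\in V$ are the $d$ reactions $(u,v)$ with $uv=x$ and $\lfloor n/2\rfloor<|u|\le\lfloor n/2\rfloor+d$. Their parts lie in $B$. Let $R^{\rm core}$ be the set of all core reactions.

Form a digraph $D$ on $V$ with an arc from $x$ to $z$ if $x$ catalyses a core reaction of $z$. The probability that $D$ violates the hypothesis of Lemma 5.4 is at most
$$4^Ne^{-pdN^2/100}\le4^Ne^{-2N}=o(1).$$

*Step 2: the initial conditions.* Fix $k\ge8$. Reveal the catalysts of all reactions in $R_{k'}\cup R^{\rm core}$. Let $S$ be the set of reactions in $R_{k'}$ that have a catalyst, and let $Z$ be the set of all their catalysts. Let $T$ consist of $B$ together with all nonempty prefixes of words in $Z$, including those words themselves. Reveal which pairs in $T\times R_{k'}$ are inhibiting.

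Since $(1-p)^{|X_n|}\to e^{-\lambda}$, we have $\mathbb P(X_k\subseteq\operatorname{cl}(S))\to\mathbb P(E_k)$. Since $\mathbb E|Z|=O(1)$, w.h.p. $|Z|\le n$, and then $|T|\le3\kappa^dK$ and $q|T||R_{k'}|=O(1/n)$. Hence, with probability $\mathbb P(E_k)-o(1)$, all of the following hold:

- $X_k\subseteq\operatorname{cl}(S)$;
- $|Z|\le n$;
- no word of $T$ inhibits a reaction of $R_{k'}$;
- $D$ satisfies the hypothesis of Lemma 5.4.

We continue only in this case.

A *target* is a word $w\in T$ with $|w|>k$. Its *options* are its routes if $|w|\le3n/4$, and its splittings if it is long. Every option builds its target from shorter words of $T$. For a route, these words lie in $B$ because $15n/32+1\le\lfloor n/2\rfloor$. For a splitting $(u,v)$, the part $u$ is a prefix of a word in $Z$, and $v\in B$. Apart from the intermediate of a route, all molecules of an option lie in $T$.

The options are pairwise disjoint, and they are disjoint from $R_{k'}\cup R^{\rm core}$. To check this, recall that distinct routes are disjoint, and that splittings of distinct words have distinct products. All these products are longer than $k'$. A splitting $(u,v)$ has $|u|>|v|>n/4$. By contrast, the first reaction of a route has its left part shorter than its right, and the second has a right part of length at most $3n/32$. Finally, a core reaction has a product of length $n$, unlike the routes in question, and a right part longer than $n/3$, unlike a splitting.

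*Step 3: the procedure.* We maintain a set $W$ of used molecules and a set $A$ of used reactions, starting from $W=T$ and $A=R_{k'}$. The molecules of every reaction in $A$ will always lie in $W$.

We take the targets in turn. For each, we try its options one at a time until an attempt succeeds. An attempt has three stages, and all choices within it are made by a fixed rule.

(a) Reveal which pairs in $(W\times R^{\rm core})\cup(V\times A)$ are inhibiting. Let $U$ be the set of $x\in V\setminus W$ such that $x$ inhibits no reaction of $A$ and no word of $W$ inhibits a core reaction of $x$. If $|U|<N/2$, the whole procedure fails. Otherwise, let $U^*\subseteq U$ be the set of at least $3N/10$ vertices supplied by Lemma 5.4.

(b) Reveal the catalysts of the one or two reactions of the option. If each has a catalyst in $U^*$, choose one for each, together with a closed walk through it as in Lemma 5.4. Let $Q$ be the set of vertices on these walks, and for each $x\in Q$ choose a core reaction of $x$ that has a catalyst in $Q$. If some reaction of the option has no catalyst in $U^*$, put $Q=\varnothing$.

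(c) Let $A^+$ consist of the reactions of the option and the chosen core reactions. Let $W^+$ consist of $Q$ and the intermediate of the option, if there is one and it is not already in $W$. Reveal which pairs in
$$\bigl[(W\cup W^+)\times(A\cup A^+)\bigr]\setminus(W\times A) \tag{5.7}$$
are inhibiting. The attempt *succeeds* if none is and $Q\ne\varnothing$. Whatever the outcome, add $W^+$ to $W$ and $A^+$ to $A$.

The procedure also fails if a target runs out of options, or if it has not finished after $J=\lceil6\kappa^dK/\sigma\rceil$ attempts. In each attempt, $|W^+|$ and $|A^+|$ are at most $4\log_2N+4\le5n\log_2\kappa$. Therefore, throughout,
$$|W|,\ |A|\le C_1nK. \tag{5.8}$$

*Step 4: each attempt that passes stage (a) succeeds with conditional probability at least $\sigma$.* By Step 2, the catalysts of the reactions of the option have not been revealed before. So $Q\ne\varnothing$ with conditional probability at least $(1-e^{-3pN/10})^2\ge2\sigma$.

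In (5.7), the pairs consisting of a word of $W$ and a chosen core reaction are not inhibiting, by the definition of $U$. The same holds for the pairs in $Q\times A$. Each remaining pair is of one of three kinds:

- a word of $W$ and a reaction of the option;
- a new intermediate and a reaction of $A$;
- an element of $W^+\times A^+$.

Every pair whose inhibition status was revealed earlier lies in
$$(W\times A)\cup(W\times R^{\rm core})\cup(V\times A).$$
None of the remaining pairs lies in this set. Indeed, the reactions of the option are outside $A\cup R^{\rm core}$, and a new intermediate is outside $W\cup V$. Also $W^+\cap W=\varnothing$, and $A^+\cap A=\varnothing$ because the chosen core reactions have their products outside $W$.

By (5.8), the conditional probability that some remaining pair is inhibiting is at most
$$q\bigl(3C_1nK+O(n^2)\bigr)=3c_1C_1+o(1)\le\tfrac12 .$$
This proves the claim.

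*Step 5: the probability of failure.* Since $qN=c_1K/n$, Chernoff's bound and a union bound show that w.h.p. every reaction is inhibited by at most $2qN$ words of $V$, and every word inhibits at most $2qdN$ core reactions. On that event, (5.8) gives, at every attempt,
$$|V\setminus U|\le C_1nK\bigl(1+2(d+1)qN\bigr)=\bigl(\tfrac25+o(1)\bigr)N.$$
Failure at stage (a) thus has probability $o(1)$.

There are at most $n^2$ long targets. By Step 4, the probability that some target runs out of options is at most
$$\varepsilon_k(\sigma)+n^2(1-\sigma)^{n/12-1}.$$
If the procedure is unfinished after $J$ attempts, then fewer than $|T|\le\sigma J/2$ of them have succeeded. By Step 4 and comparison with a binomial random variable, this has probability $o(1)$. Hence the procedure is started and completed with probability at least
$$\mathbb P(E_k)-\varepsilon_k(\sigma)-o(1). \tag{5.9}$$

*Step 6: the resulting RAF.* Suppose that the procedure is completed. Let $A^*$ consist of the reactions of $S$ whose molecules lie in $\operatorname{cl}(S)$, together with the sets $A^+$ from the successful attempts. Let $W^*$ consist of $T$ together with the sets $W^+$ from those attempts.

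The closure of $A^*$ contains $X_k$. By induction on length, using the successful options, it contains all of $T$. It then contains the intermediates of those options and, since $B\subseteq T$, the products of the chosen core reactions. Conversely, every molecule of a reaction in $A^*$ lies in $W^*$. Here we use the fact that distinct routes have distinct intermediates, so an intermediate that was already in $W$ belongs to $T$. Thus $\operatorname{cl}(A^*)=W^*$.

The reactions taken from $S$ have catalysts in $Z\subseteq T$, and the others have catalysts in the corresponding sets $Q$. So $A^*$ is a RAF.

Finally, let $(x,r)\in W^*\times A^*$. Each of $x$ and $r$ entered the used sets either at the start or in a successful attempt. At the later of these two times, the pair was found not to be inhibiting. So $A^*$ is uninhibited, and $|A^*|\le C_1nK$ by (5.8).

Letting $k\to\infty$ in (5.9) and applying Lemma 4.2 completes the proof. ∎

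### 5.4. Proofs of Theorems 3.3 and 3.4

Take $c=\min(c_0,c_1)$ and $C=\max(C_0,C_1)$. By Theorems 3.1 and 3.2(i), the probability that a RAF exists tends to $\rho(\lambda)>0$.

Proposition 5.3, with $q=0$, shows that a RAF with at most $CnK$ reactions exists with the same limiting probability. Together with Proposition 5.2(i), this proves Theorem 3.3.

The first case of Theorem 3.4 follows from Proposition 5.3 and Theorem 3.1. The second is Proposition 5.2(ii). ∎

## 6. Extension

Theorem 3.1 also applies when the catalysis probabilities are themselves random. Suppose that $\mu_n(X_n)\Rightarrow\Lambda$, where $0<\Lambda<\infty$ almost surely, and that $p_n(x)\to0$ in probability for each word $x$. Conditioning on the probabilities, and using Skorokhod's representation theorem and dominated convergence, gives
$$\mathbb P(M_n\ne\varnothing)\to\mathbb E[\rho(\Lambda)].$$
For example, the masses $\mu_n(\{x\})$ may be suitably rescaled independent weights with a common regularly varying tail of index in $(0,1)$, as in [9]. Then $\Lambda$ has a positive stable law.

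Several questions remain. We have not determined the constants in Theorems 3.3 and 3.4, nor whether the threshold for inhibition is sharp. Our proofs use cleavage in an essential way, so they do not cover the model with ligations alone, which is the one treated in [9]. Finally, an uninhibited RAF need not contain every reaction that its molecules can carry out and catalyse. RAFs that do so are called closed [17], and Theorem 3.4 does not determine how much inhibition they tolerate.

## Appendix A: Proof of Theorem 3.2(ii)

Let $\lambda=\gamma/f$. All limits in this appendix are taken as $t\to\infty$. Note that $2t\le f$ and $t=O(\log f)$. The quadratic recursion below also arises in two-neighbour bootstrap percolation on random graphs [2].

*The case $\gamma<1/4$.* Choose $\delta\in(0,1)$ with $2^\delta\cdot4\gamma<1$, and let $L=f^{1-\delta/3}$.

Explore $\mathcal C$ by processing one found word at a time, the words of $F$ being found initially. To process $w$, inspect its cleavages and its ligations, in both orders, with itself and with all previously processed words. Reactions already inspected are skipped, and the molecules of open reactions become found. Stop when no unprocessed word remains, when $2f$ words have been processed, or when a word longer than $L$ is found. It suffices to show that the last two possibilities have probability $o(1)$.

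At most $4f^2$ ligations and $2fL$ cleavages are inspected, and each is open with conditional probability $\pi\le\gamma/f$. By comparison with binomial random variables, with probability $1-o(1)$ the number of words found is at most $(1+4\gamma+o(1))f<2f$.

Let $\Sigma$ be the sum of $|w|^{1+\delta}$ over all words found. It is a bounded random variable. An open ligation $(u,v)$ adds at most $2^\delta(|u|^{1+\delta}+|v|^{1+\delta})$ to $\Sigma$, and an open cleavage of $w$ adds at most $|w|^{1+\delta}$. Summed over all inspected reactions, these bounds total at most $(2^\delta\cdot4f+L)\Sigma$. Therefore
$$\mathbb E[\Sigma]\le ft^2+\frac\gamma f\,(2^\delta\cdot4f+L)\,\mathbb E[\Sigma],$$
whence $\mathbb E[\Sigma]=O(ft^2)$. Since $L^{1+\delta}\ge f^{1+\delta/3}$, Markov's inequality shows that a word longer than $L$ is found with probability $o(1)$.

*The case $\gamma>1/4$.* Here ligations suffice. Let $Y_{-1}=\varnothing$, $Y_0=F$ and
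$$Y_{j+1}=Y_j\cup\{uv:u,v\in Y_j,\ (u,v)\text{ is open}\}.$$
Put $N_j=|Y_j|$, $\Delta_j=N_j-N_{j-1}$ and $L_j=t2^{j+1}$.

Once $Y_j$ has been formed, $N_j^2-N_{j-1}^2$ reactions with both parts in $Y_j$ are still uninspected. At most $L_j$ of them have any given product, so at most $L_jN_j$ have their product in $Y_j$. Given the past, $\Delta_{j+1}$ is a sum of independent indicators, one for each possible new product. By concavity of $i\mapsto1-e^{-\lambda i}$, its conditional mean $e_j$ satisfies
$$(N_j^2-N_{j-1}^2-L_jN_j)\,\frac{1-e^{-\lambda L_j}}{L_j}\le e_j\le\lambda(N_j^2-N_{j-1}^2). \tag{A.1}$$

For fixed $j$ we have $\lambda L_j\to0$. Induction and Chebyshev's inequality then give $N_j/f\to b_j$ in probability, where
$$b_0=1,\qquad b_{j+1}=1+\gamma b_j^2 .$$
As $\gamma>1/4$, this recursion has no fixed point. So $b_j\to\infty$, and the growth is eventually doubly exponential. There is therefore a fixed $j_0$ such that $\Delta_{j_0}\ge64\cdot2^{j_0}f$ with probability $1-o(1)$.

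Now let $j$ be arbitrary, and suppose that $\Delta_j\ge64\cdot2^jf$. Then $\Delta_j\ge2L_j$, so the first factor on the left of (A.1) is at least $\Delta_j^2/2$. The second factor is at least $\frac12\min(\lambda,1/L_j)\ge2^{-j}/(8f)$. Hence $e_j\ge128\cdot2^{j+1}f$.

By Chebyshev's inequality, $\Delta_{j+1}\ge64\cdot2^{j+1}f$ except with conditional probability at most $4/e_j\le2^{-j}/f$. Summing over $j\ge j_0$ shows that the process survives with probability $1-o(1)$. ∎

## Appendix B: Proof of Lemma 5.4

We use the standard device of deleting a largest non-expanding set (see, e.g., [10, 11]). For $Y\subseteq U$, let $\partial Y$ be the set of vertices in $U\setminus Y$ that send an arc into $Y$. Choose $Y$ of maximum size subject to $|Y|\le N/5$ and $|\partial Y|\le|Y|$. The empty set satisfies both conditions.

If $|Y|\ge N/10$, then fewer than $N/10$ vertices of $U\setminus Y$ lie outside $\partial Y$. This would give
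$$|\partial Y|>N/2-N/5-N/10=N/5\ge|Y|,$$
a contradiction. So $|Y|<N/10$.

Let $S\subseteq U\setminus Y$ be nonempty, with $|S|\le N/10$. Since $\partial(Y\cup S)\subseteq\partial Y\cup(\partial S\setminus Y)$, the maximality of $Y$ implies that $|\partial S\setminus Y|>|S|$.

Thus, for $x\in U\setminus Y$, the set of vertices that can reach $x$ within $U\setminus Y$ in at most $i$ steps at least doubles with each increase of $i$, until its size exceeds $N/10$. So more than $N/10$ vertices can reach $x$ within $U$ in at most $\log_2N$ steps.

Reversing all arcs gives a set $Y'$, with $|Y'|<N/10$, such that every $x\in U\setminus Y'$ can reach more than $N/10$ vertices within $U$ in at most $\log_2N$ steps.

For $x\in U\setminus(Y\cup Y')$, the hypothesis provides an arc from this forward set to the backward set. The arc completes a closed walk through $x$ of length at most $2\log_2N+1$. There are at least $N/2-N/5=3N/10$ such vertices $x$. ∎
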